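\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}

\title[Relative Riemann-Hilbert theorems and the order of flatness]{Relative Riemann-Hilbert and Newlander-Nirenberg theorems on reduced spaces and the optimal order of flatness}
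\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
Kurbach conjectured that tame flat relative connections on a reduced locally trivial morphism of complex spaces correspond to relative local systems. Here the conjecture is proven, for all coherent sheaves and over an arbitrary base, when the fibers are hypersurfaces or maximal spaces. It is disproven by a line bundle on a complete intersection curve in $\C^3$. A corrected correspondence is then obtained for all reduced fibers. Call a connection $k$-flat if it extends to a flat connection modulo the $k$-th power of the ideal of a local embedding. If the fibers have embedding codimension at most $c$, then relative local systems correspond both to tame $c$-flat connections and to $(c+1)$-flat connections. Both orders are optimal for every $c$. The same results hold for real analytic $\bar\partial$-operators.

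\tableofcontents

\section{Introduction}

On a complex manifold, a coherent sheaf with flat connection can be recovered from its parallel sections. P.~Deligne~\cite{Del} showed that this remains true in families, that is, for relative connections on a submersion. T.~Kurbach~\cite{Kur} extended the correspondence to certain locally trivial morphisms with singular fibers. His theorem concerns \emph{tame} flat connections (Definition~\ref{basic}) on torsion-free sheaves over a reduced base. It requires the fibers to be maximal, or the morphism to be a projection with homogeneous fiber. He conjectured~\cite[\S 9.2]{Kur} that for every locally trivial morphism with reduced base and fibers, tame flat relative connections on coherent sheaves correspond to relative local systems.

This paper decides the conjecture. The first result removes the assumptions on the base and on the sheaves from Kurbach's theorem, and it adds all hypersurface singularities.

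\begin{thm*}[\ref{HomRH} and \ref{HypRH}]
Let $f\colon X\to N$ be a locally trivial morphism with reduced fibers over an arbitrary complex space. Assume that the fibers are locally maximal or hypersurfaces, or that $f$ is a projection $N\times M\to N$ with $M$ weighted homogeneous. Then $(\FF,\nabla)\mapsto\ker\nabla$ is an equivalence between
\begin{enumerate}[(i)]
\item coherent $\OO_X$-modules with a tame flat $f$-relative connection and
\item relative local systems.
\end{enumerate}
In the weighted homogeneous case every flat relative connection is tame.
\end{thm*}

The conjecture fails as soon as two equations are allowed. It does so in rank one and over a point.

\begin{thm*}[\ref{Examples} for $c=2$]
Near the origin of the reduced curve
\[C=\{y^8=x^8+(xyz)^3,\ z^8=x^8+2(xyz)^3\}\subseteq\C^3,\]
the connection $\nabla=d-x^3y^3z^4(x\,dy-y\,dx)$ on $\OO_C$ is flat and tame, but $\ker\nabla$ is not a local system.
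\end{thm*}

One is thus led to ask which condition should replace flatness. Call a connection on a subspace with ideal $I$ of a manifold \emph{$k$-flat} if it locally extends to a flat connection on the subspace defined by $I^k$. This notion does not depend on the embedding, it makes sense in families, and $1$-flat means flat (Definition~\ref{kflat}). For example, $d-\alpha$ is $k$-flat if $\alpha$ has an extension whose differential has coefficients in $I^k$. The main theorem determines exactly which order is needed.

\begin{thm*}[\ref{MainRH} and \ref{Examples}]
Let $c\geq1$. Let $f\colon X\to N$ be a locally trivial morphism over an arbitrary complex space whose fibers are reduced of embedding codimension at most $c$. Then the following categories are equivalent:
\begin{enumerate}[(i)]
\item coherent $\OO_X$-modules with a tame $c$-flat $f$-relative connection,
\item coherent $\OO_X$-modules with a $(c+1)$-flat $f$-relative connection,
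\item relative local systems.
\end{enumerate}
For no $c\geq2$ can $c$-flat be replaced by $(c-1)$-flat in (i), and for no $c\geq1$ can $(c+1)$-flat be replaced by $c$-flat in (ii).
\end{thm*}

Note that (ii) contains no tameness assumption. Complexification turns these statements into a Newlander-Nirenberg type theorem for all coherent real analytic sheaves, with the same optimal orders (Theorem~\ref{NN}). Over a point one obtains:

\begin{cor*}
On a connected reduced complex space of embedding codimension at most $c$, coherent sheaves with $(c+1)$-flat connection are equivalent to finite dimensional representations of the fundamental group.
\end{cor*}

Several ideas below come from earlier work. The plan of pulling a connection back to a desingularization and spreading out parallel sections from a fiber is Kurbach's~\cite[\S 9.3]{Kur}. The homotopy argument of Section~\ref{SecContr} is the analogue for connections of Reiffen's Poincar\'e lemma~\cite{Rei}. The principle that infinitesimal neighbourhoods of \emph{all} orders recover the topology is classical~\cite{Gro,HL,Har}; the point here is the uniform and optimal finite order. The vanishing theorem is used as in the theory of multiplier ideals~\cite[Chapter 9]{Laz}. The monomials in our curves are those of the polynomials $\sum x_i^{3n-1}+(x_1\cdots x_n)^3$, known from the optimality of the exponent in the Brian\c{c}on-Skoda theorem~\cite{BrSk}. For $c=1$, the optimality of (ii) was already known from Reiffen's curve, see~\cite{Rei} and~\cite[\S 8]{Kur}.

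The paper is arranged as follows. Section~\ref{SecConn} fixes the terminology and introduces $k$-flatness. Section~\ref{SecContr} treats holomorphically contractible fibers, which may be non-reduced. The counterexamples are constructed in Section~\ref{SecEx}, which is independent of the other proofs. Section~\ref{SecRH} proves the correspondence and begins with an outline of the argument. Section~\ref{SecNN} contains the application to $\bar\partial$-operators, and Section~\ref{SecConc} discusses the remaining hypotheses and some open questions.

\section{Relative connections and their order of flatness}
\label{SecConn}

Complex spaces are Hausdorff and second countable, and they need not be reduced. For a morphism $f\colon X\to N$, let $\Omega^1_f$ be the coherent sheaf of relative K\"ahler forms, torsion included. Put $\Omega^r_f=\bigwedge^r\Omega^1_f$ and write $d$ for the relative differential. The following terminology agrees with~\cite{Kur}.

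\begin{defn}
\label{basic}
Let $f\colon X\to N$ be a morphism of complex spaces.
\begin{enumerate}[(i)]
\item The morphism $f$ is \emph{locally trivial} if near each point of $X$ it is isomorphic to a projection $N'\times M\to N'$ with $N'\subseteq N$ open.
\item A \emph{relative connection} on a coherent $\OO_X$-module $\FF$ is an $f^{-1}\OO_N$-linear map $\nabla\colon\FF\to\Omega^1_f\otimes\FF$ satisfying the Leibniz rule. It is \emph{flat} if its curvature $\FF\to\Omega^2_f\otimes\FF$ vanishes. Sections of $\ker\nabla$ are \emph{parallel}, and morphisms compatible with connections are \emph{horizontal}.
\item The connection is \emph{tame} if the following holds for every section $s$ over an open set $W$ and every analytic set $A\subseteq W$ that is nowhere dense in each fiber: if $\nabla s=0$ on $W\setminus A$, then $\nabla s=0$.
\item A \emph{relative local system} is an $f^{-1}\OO_N$-module $V$ that is locally of the form $f^{-1}\GG$ with $\GG$ coherent. It determines the flat connection $\nabla^V=\id\otimes d$ on $V\otimes_{f^{-1}\OO_N}\OO_X$.
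\end{enumerate}
\end{defn}

\begin{defn}
A reduced space $M$ is \emph{maximal} if every continuous function on an open subset that is holomorphic at the regular points is holomorphic. It has \emph{embedding codimension at most $c$} if it embeds locally into a manifold in such a way that all irreducible components have codimension at most $c$. For $c=1$ it is called a \emph{hypersurface}.
\end{defn}

The smooth case is used in the following form.

\begin{thm}[{Deligne~\cite[Th\'eor\`eme I.2.23]{Del}}]
\label{Deligne}
Let $f$ be a submersion over an arbitrary complex space. Then $V\mapsto\nabla^V$ is an equivalence between relative local systems and coherent modules with flat relative connection, with inverse $\nabla\mapsto\ker\nabla$.
\end{thm}

On a product $N\times M$, the word \emph{relative} always refers to the projection $\pr$ to $N$. For $\rho\colon Y\to M$, the pull-back along $\id_N\times\rho$ is written $\rho^*$. The external tensor product of coherent sheaves $\GG$ on $N$ and $\HH$ on $M$ is written $\GG\boxtimes\HH$. It is exact in each variable, and $\GG\boxtimes\OO_M$ is flat over $M$. For proper $\rho$ one has the K\"unneth formula
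\begin{equation}
\label{Kunneth}
(\id_N\times\rho)_*(\GG\boxtimes\OO_Y)=\GG\boxtimes\rho_*\OO_Y,
\end{equation}
see~\cite{Kau}. (It also follows from flat base change for all $R^i\rho_*$, by induction along a finite free resolution of $\GG$ over a polydisc containing $N$ locally.) A relative connection is called \emph{trivial} if it is isomorphic to some $(\GG\boxtimes\OO_M,d)$.

The next lemma makes assumptions on the base and on $\GG$ unnecessary.

\begin{lem}
\label{Krull}
Let $M$ be reduced and $\GG$ coherent on $N$. Let $W^\circ\subseteq W\subseteq N\times M$ be open sets such that $W^\circ$ is dense in every fiber of $W\to N$.
\begin{enumerate}[(i)]
\item If $\HH$ is coherent and torsion-free on $M$, then a section of $\GG\boxtimes\HH$ over $W$ that vanishes on $W^\circ$ is zero.
\item A section $s$ of $\GG\boxtimes\OO_M$ over $W$ with $ds=0$ on $W^\circ$ is a section of $\pr^{-1}\GG$.
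\end{enumerate}
\end{lem}

\begin{proof}
Fix $(n,p)\in W$ and let $\mathfrak m\subseteq\OO_N$ be the ideal of $n$. The quotient of $\GG\boxtimes\HH$ by $\mathfrak m^j$ is the sheaf $(\GG_n/\mathfrak m^j\GG_n)\otimes_\C\HH$ on $\{n\}\times M$, a finite direct sum of copies of $\HH$. By Krull's intersection theorem, a germ at $(n,p)$ is zero if its images in all these quotients are zero.

In (i) the images vanish on a dense open set, so they are zero because $\HH$ is torsion-free. In (ii), first subtract from $s$ the pull-back of $s|_{N\times\{p\}}$. The images are then tuples of holomorphic functions on $M$ that vanish at $p$ and whose differentials vanish on a dense open set. They are constant on every irreducible component of the germ $(M,p)$, hence zero near $p$.
\end{proof}

\begin{prop}
\label{Formal}
Let $f$ be locally trivial with reduced fibers. For every relative local system $V$, the connection $\nabla^V$ is tame and $\ker\nabla^V=V$. The functor $V\mapsto\nabla^V$ is fully faithful. Its essential image consists of the connections that are trivial near every point.
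\end{prop}

\begin{proof}
The first statement is Lemma~\ref{Krull}(ii). Horizontal morphisms preserve kernels, and $V$ generates $V\otimes\OO_X$, so the functor is fully faithful. If $(\FF,\nabla)$ is trivial near every point, then $\ker\nabla$ is a relative local system and the horizontal map $\ker\nabla\otimes_{f^{-1}\OO_N}\OO_X\to\FF$ is an isomorphism, since both assertions are local.
\end{proof}

All that remains of the Riemann-Hilbert problem is therefore local triviality. The following condition will guarantee it.

\begin{defn}
\label{kflat}
Let $k\geq1$. A relative connection $(\FF,\nabla)$ for $f\colon X\to N$ is \emph{$k$-flat} if the following data exist locally on $X$:
\begin{enumerate}[(i)]
\item a closed embedding over $N$ of $X$ into a submersion $Q\to N$, with ideal $I$, and
\item a coherent module with flat relative connection on the subspace $X_k\subseteq Q$ defined by $I^k$, whose restriction to $X$ is isomorphic to $(\FF,\nabla)$.
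\end{enumerate}
\end{defn}

\begin{rem}
\label{indep}
If the condition holds for one embedding $X\subseteq Q$, then it holds for any other $X\subseteq Q'$. Indeed, locally $Q$ is open in $N\times\C^r$. Extending the $r$ coordinate functions from $X$ to $Q'$ gives a morphism $Q'\to Q$ over $N$ that is the identity on $X$. It maps $X'_k$ to $X_k$, and one can pull back the flat connection.

In particular, let $X=N\times M$, where $M$ lies in a manifold $U$ and has ideal $I$. Then $k$-flatness means local flat extendability to $N\times M_k$, where $M_k\subseteq U$ is defined by $I^k$. Trivial connections are thus $k$-flat for every $k$.
\end{rem}

\section{Riemann-Hilbert correspondence with contractible fibers}
\label{SecContr}

In this section Deligne's theorem is applied along the parameter of a holomorphic homotopy. It is essential for Section~\ref{SecRH} that the spaces may be non-reduced. Let $\Delta=\{t\in\C:|t|<2\}$. For a morphism $H\colon\Delta\times Z'\to Z$, let $H_t$ be its restriction to $\{t\}\times Z'$.

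\begin{lem}
\label{Homotopy}
Let $H\colon\Delta\times Z'\to Z$ be a morphism of complex spaces.
\begin{enumerate}[(i)]
\item If $(\FF,\nabla)$ is a flat relative connection on $N\times Z$, then $H_0^*(\FF,\nabla)\cong H_1^*(\FF,\nabla)$.
\item If $s$ is a parallel section of $(\GG\boxtimes\OO_Z,d)$ over $N\times Z$, then $H_0^*s=H_1^*s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T=N\times Z'$ and $\EE=H^*\FF$. Write $H^*\nabla=\nabla'+dt\otimes\nabla_t$, where $\nabla'$ is the component in the direction of $Z'$. Then $\nabla_t$ is a relative connection for the submersion $T\times\Delta\to T$, and it is flat because the fibers are curves. By Theorem~\ref{Deligne}, $V=\ker\nabla_t$ is a relative local system which generates $\EE$.

Let $\Delta'$ be the closed disc of radius $3/2$ and $q\colon T\times\Delta'\to T$ the projection. The sheaf $V$ is locally constant, hence constant, on each fiber of $q$. By topological proper base change, $q^{-1}q_*V\to V$ is an isomorphism over $T\times\Delta'$. Consequently, for $|t|<3/2$ one has $\EE=\EE_0\boxtimes\OO_\Delta$ and $\nabla_t=\partial_t$, with $\EE_0$ coherent on $T$.

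Let $s$ be a local section of $\EE_0$. Then $\nabla's$ is a section of $(\Omega^1_{Z'}\otimes\EE_0)\boxtimes\OO_\Delta$. The $dt$-component of the curvature applied to $s$ is $\partial_t(\nabla's)$, so this vanishes. Hence $\nabla's$ does not depend on $t$, and the restrictions of $(\EE,\nabla')$ to $t=0$ and $t=1$ are isomorphic. This proves (i). In (ii), the section $H^*s$ is annihilated by $\partial_t$ and is therefore independent of $t$.
\end{proof}

\begin{defn}
A complex space $Z$ is \emph{holomorphically contractible at $z$} if every neighbourhood $Z''$ of $z$ contains a neighbourhood $Z'$ with a morphism $H\colon\Delta\times Z'\to Z''$ such that $H_1$ is the inclusion and $H_0$ factors through the reduced point $z$.
\end{defn}

A space defined by homogeneous polynomials in local coordinates centered at $z$ has this property, by $H(t,x)=tx$. Two classes of spaces are therefore holomorphically contractible at every point: normal crossing divisors with arbitrary multiplicities, and the subspaces defined by a power of the ideal of a submanifold.

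\begin{prop}
\label{ContrLocal}
Let $Z$ be holomorphically contractible at $z$. Let $(\FF,\nabla)$ be a flat relative connection near $(n,z)\in N\times Z$, and put $\GG=\FF|_{N\times\{z\}}$. Then there is a unique germ at $(n,z)$ of a horizontal isomorphism $(\FF,\nabla)\to(\GG\boxtimes\OO_Z,d)$ that is the identity on $N\times\{z\}$. The parallel germs of $\GG\boxtimes\OO_Z$ at $(n,z)$ are the elements of $\GG_n$.
\end{prop}

\begin{proof}
Lemma~\ref{Homotopy}(i) gives a horizontal isomorphism, which can be normalized by an automorphism of $\GG$. Lemma~\ref{Homotopy}(ii) gives the description of the parallel germs. A germ of a horizontal automorphism therefore preserves $\GG_n$, so it is determined by its restriction to $N\times\{z\}$.
\end{proof}

\begin{thm}
\label{HomRH}
Let $N$ be any complex space, and let $M\subseteq\C^r$ be a reduced subspace defined by polynomials that are homogeneous for positive integer weights $w_1,\dots,w_r$. Then every flat relative connection on a coherent sheaf on $N\times M$ is globally trivial. In particular it is tame, and $\nabla\mapsto\ker\nabla$ is an equivalence onto the category of relative local systems.
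\end{thm}

\begin{proof}
Apply Lemma~\ref{Homotopy}(i) to $H(t,x)=(t^{w_1}x_1,\dots,t^{w_r}x_r)$ and then use Proposition~\ref{Formal}.
\end{proof}

\section{Examples of flat connections without parallel sections}
\label{SecEx}

Throughout this section fix $c\geq1$, let $P=\C\{x_0,\dots,x_c\}$ and put
\[a=3c+2,\qquad m=x_0x_1\cdots x_c,\qquad u=x_0^a,\qquad v=m^3.\]
The monomial $v$ has degree $a+1$. Let $I\subseteq P$ be the ideal generated by
\[z_l=x_l^a-u-lv,\qquad l=1,\dots,c,\]
and let $C\subseteq\C^{c+1}$ be a small representative of the germ it defines. Finally, write $\theta_i=dx_i/x_i$ and $\theta=\theta_0+\dots+\theta_c$.

\begin{thm}
\label{Examples}
The space $C$ is a reduced complete intersection curve, and it has embedding codimension $c$ at $0$.
\begin{enumerate}[(i)]
\item If $c\geq2$ and $\alpha=m^{3c-2}(\theta_1-\theta_0)$, then the connection $d-\alpha$ on $\OO_C$ is tame and $(c-1)$-flat.
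\item There is a holomorphic $1$-form $\alpha$ on $C$, not exact at $0$, such that the connection $d-\alpha$ on $\OO_C$ is $c$-flat.
\end{enumerate}
In both cases there is no non-zero parallel germ at $0$. Hence the connection does not come from a local system, and its kernel is not one.
\end{thm}

The proof is divided into five claims. The first one describes the leading terms of holomorphic functions on $C$.

Substitute $x_0=t$ and $x_l=ty_l$. After division by $t^a$ the equations become
\begin{equation}
\label{branch}
y_l^a=1+l\,t\,(y_1\cdots y_c)^3,\qquad l=1,\dots,c.
\end{equation}
For each $c$-tuple $\zeta$ of $a$-th roots of unity, the implicit function theorem gives a solution $y(t)$ with $y(0)=\zeta$. This defines a smooth branch $\gamma_\zeta(t)=(t,ty(t))$ of $C$. For $e\in\{0,\dots,a-1\}^c$ write $x^e=x_1^{e_1}\cdots x_c^{e_c}$, and define $\zeta^e$ likewise.

\begin{claim}
\label{Leading}
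The ring $P/I$ is reduced and $C$ is the union of the branches $\gamma_\zeta$. If $\nu<|e|$ and $\kappa\neq0$, then there is no $g\in P/I$ such that
\[g(\gamma_\zeta(t))=\kappa\,\zeta^e\,t^\nu+O(t^{\nu+1})\quad\text{for all }\zeta.\]
\end{claim}

\begin{proof}
One has $P/(I,x_0)=\C\{x_1,\dots,x_c\}/(x_1^a,\dots,x_c^a)$. By the preparation theorem, every $g\in P/I$ can be written as $\sum_e g_e(x_0)x^e$. If $g\neq0$, let $\nu'$ be the minimum of $\ord g_e+|e|$. Then
\[g(\gamma_\zeta(t))=\chi(\zeta)t^{\nu'}+O(t^{\nu'+1}),\]
where $\chi$ is a non-trivial linear combination of characters $\zeta^e$ with $|e|\leq\nu'$. Distinct characters are linearly independent, so $\chi\neq0$. Thus $P/I$ embeds into $\prod_\zeta\C\{t\}$, which gives the first statement. The restriction on $\chi$ gives the second.
\end{proof}

Since $I$ contains no function of order one, $C$ has embedding codimension $c$ at $0$. The representative $C$ is chosen to be a union of discs that meet only in $0$.

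Next one needs a supply of $k$-flat connections. Let $S_k\subseteq P$ be the span of the monomials $x_0^{ap_0}\cdots x_c^{ap_c}v^q$ with $p_i,q\geq0$ and $|p|+q=k$. Such a monomial has degree $ak+q$, so these monomials are pairwise distinct. Hence $S_k$ can be identified with the space of homogeneous polynomials of degree $k$ in independent variables $u,v,z_1,\dots,z_c$. Let $\Lambda$ be the vector space with basis $\theta_0,\dots,\theta_c$ and set
\[B_k^r=m\,S_k\otimes\textstyle\bigwedge^r\Lambda.\]
Because of the factor $m$, this is a space of holomorphic $r$-forms. Let $F^jB_k^r$ consist of the forms all of whose terms have degree at least $j$ in $z_1,\dots,z_c$. Then $F^jB^r_k\subseteq I^j\Omega^r_P$ and
\[F^jB_k^r/F^{j+1}B_k^r=\C[z]_j\otimes\C[u,v]_{k-j}\otimes\textstyle\bigwedge^r\Lambda,\]
where subscripts denote homogeneous parts. One computes $dm=m\theta$, $du=au\theta_0$, $dv=3v\theta$ and
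\[dz_l=\eta_l+az_l\theta_l,\qquad\text{where}\quad\eta_l=a(u+lv)\theta_l-au\theta_0-3lv\theta.\]
Therefore $d$ maps $F^jB_k^r$ to $F^{j-1}B_k^{r+1}$. The induced map on the graded pieces is
\[\delta=\sum_{l=1}^c\eta_l\wedge\frac{\partial}{\partial z_l}.\]

\begin{claim}
\label{Indep}
For every $(u,v)\in\C^2\setminus\{0\}$, the vectors $\eta_1,\dots,\eta_c\in\Lambda$ are linearly independent.
\end{claim}

\begin{proof}
Suppose that $\sum s_l\eta_l=0$. Put $s_0=-(s_1+\dots+s_c)$ and $\sigma=\sum ls_l$. The coefficient of $\theta_l$ gives
\[as_l(u+lv)=3v\sigma\qquad\text{for }l=0,\dots,c.\]
Summing over $l$ yields $av\sigma=3(c+1)v\sigma=(a+1)v\sigma$, so $v\sigma=0$. At most one of the numbers $u+lv$ is zero, hence at most one $s_l$ is non-zero. As $s_0+\dots+s_c=0$, all of them vanish.
\end{proof}

\begin{claim}
\label{Flat}
For every $k\geq1$ and every $\alpha\in B_k^1$, the connection $d-\alpha$ on $\OO_C$ is $k$-flat.
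\end{claim}

\begin{proof}
Elements of $F^1B^1_k$ restrict to zero on $C$. It therefore suffices to modify $\alpha$ by such elements until $d\alpha\in F^kB_k^2\subseteq I^k\Omega^2_P$.

Assume that $d\alpha\in F^jB_k^2$ for some $0\leq j\leq k-1$. On the projective line with coordinates $[u:v]$, consider the complex of vector bundles
\[\KK^r=\C[z]_{j+2-r}\otimes\textstyle\bigwedge^r\Lambda\otimes\OO(k-j-2+r),\qquad r\geq0,\]
with differential $\delta$. At each point, Claim~\ref{Indep} gives a basis $\eta_1,\dots,\eta_c,\xi$ of $\Lambda$. Separate the terms without $\xi$ from those with $\xi$, and read $\eta_l$ as $dz_l$. The fiber of $\KK^\bullet$ then becomes the direct sum of the parts of weight $j+2$ and $j+1$ of the polynomial de Rham complex of $\C[z]$, the latter shifted by one. Both weights are positive, so both parts are exact. Hence $\KK^\bullet$ is exact, and in particular so is
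\[0\to\KK^0\to\KK^1\to\ker(\KK^2\to\KK^3)\to0.\]
Since $k-j-2\geq-1$, one has $H^1(\KK^0)=0$. Thus every $\delta$-closed global section of $\KK^2$ is the image of a global section of $\KK^1$.

The class of $d\alpha$ modulo $F^{j+1}$ is a global section of $\KK^2$. It is $\delta$-closed because $dd\alpha=0$. So there is $\beta\in F^{j+1}B_k^1$ with $d(\alpha-\beta)\in F^{j+1}B_k^2$. Induction on $j$ completes the proof.
\end{proof}

The form in Theorem~\ref{Examples}(i) is $mv^{c-1}(\theta_1-\theta_0)\in B^1_{c-1}$, so its connection is $(c-1)$-flat. The rest of (i) is contained in the next claim.

\begin{claim}
\label{Tame}
Let $\alpha=m^{3c-2}(\theta_1-\theta_0)$. A germ $s\in\OO_{C,0}$ with $ds=s\alpha$ away from $0$ is zero. In particular, $d-\alpha$ is tame.
\end{claim}

\begin{proof}
Put $\omega=\zeta_1\cdots\zeta_c$. By~\eqref{branch}, on the branch $\gamma_\zeta$ one has
\[m=\omega t^{c+1}(1+O(t)),\qquad\theta_1-\theta_0=\frac{dy_1}{y_1}=\frac{\omega^3}{a}(1+O(t))\,dt.\]
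The primitive of $\gamma_\zeta^*\alpha$ that vanishes at $0$ is therefore
\[G_\zeta(t)=\frac{\omega^{a-1}}{a\nu}\,t^\nu+O(t^{\nu+1}),\qquad\nu=(c+1)(3c-2)+1=c(a-1)-1.\]
On each branch, $s=s(0)\exp(G_\zeta)$. If $s(0)\neq0$, then $s/s(0)-1$ has the same leading term as $G_\zeta$. This contradicts Claim~\ref{Leading} with $e=(a-1,\dots,a-1)$, because $|e|=\nu+1$. Hence $s(0)=0$ and $s=0$.

Now let $s$ be any local section that is parallel outside a nowhere dense analytic set. It is parallel at the smooth points by continuity. If it is defined at $0$, it vanishes near $0$. So it is parallel everywhere.
\end{proof}

\begin{rem}
For $c=2$, flatness can be checked without Claim~\ref{Flat}. With $\omega_l=\theta_l-\theta_0$ one has $d\alpha=4mv\,\theta\wedge\omega_1$ and
\[v\,\theta\wedge\omega_1=-\eta_1\wedge(\omega_1+\omega_2)+\eta_2\wedge(\tfrac12\omega_2-\omega_1).\]
Hence $d\alpha\in I\Omega_P^2+dI\wedge\Omega_P^1$. The primitive begins with $(\zeta_1\zeta_2)^7t^{13}/104$, whereas the character $(\zeta_1\zeta_2)^7$ first occurs among leading terms of holomorphic functions in order $14$.
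\end{rem}

Part (ii) follows from a count of dimensions.

\begin{claim}
\label{NonExact}
There is an $\alpha\in B_c^1$ whose restriction to $C$ is not exact at $0$.
\end{claim}

\begin{proof}
Orders are taken with $\deg x_i=\deg dx_i=1$. All terms of elements of $B^r_c$ have degree between $\nu_0=c+1+ac$ and $\nu_0+c$. The initial forms $z_l^0=x_l^a-x_0^a$ of the $z_l$ are a regular sequence. They generate the radical ideal $I_0$ of a union of lines, and the $dz^0_l$ are linearly independent along these lines away from $0$. Because the initial forms are a regular sequence, every $h\in I$ can be written as $\sum h_lz_l$ with $\ord h_l\geq\ord h-a$. In particular, the initial form of $h$ lies in $I_0$.

Suppose that $\alpha\in B_c^1$ is exact on $C$. It will be shown that
\begin{equation}
\label{finite}
\alpha\in dB_c^0+F^1B_c^1.
\end{equation}
By assumption, $\alpha-dg-\sum g_l\,dz_l\in I\Omega^1_P$ for some $g,g_l\in P$ with $g(0)=0$. Replacing $g$ by $g+\sum g_lz_l$ gives $\alpha-dg\in I\Omega^1_P$.

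One may assume that $\ord g\geq\nu_0$. Otherwise the initial form $g^0$ of $g$ satisfies $dg^0\in I_0\Omega^1_P$. By Euler's identity $g^0=\sum h_lz_l^0$ for some $h_l$. Then $\sum h_l\,dz_l^0\in I_0\Omega_P^1$, which forces $h_l\in I_0$. So $g^0\in I_0^2$, and subtracting an element of $I^2$ from $g$ raises its order while preserving $\alpha-dg\in I\Omega_P^1$. After finitely many such steps one has
\[\alpha-dg=\sum_lz_l\beta_l,\qquad\ord g\geq\nu_0,\quad\ord\beta_l\geq\nu_0-a.\]

Grade the monomials by $\mathbb Z^{c+1}$ modulo the relations that give $x_0^a,\dots,x_c^a$ and $v$ the same degree, and give the $\theta_i$ degree zero. Then $\alpha$ and the $z_l$ are homogeneous, and $d$ preserves degrees. After discarding terms, one may assume that $g$ lies in the class of $mu^c$ and that the $\beta_l$ lie in the class of $mu^{c-1}$. The monomials in the class of $mu^k$ are of the form
\[m\,x_0^{ap_0}\cdots x_c^{ap_c}\,v^q,\qquad p\in\mathbb Z^{c+1},\quad q\in\mathbb Z,\quad|p|+q=k,\]
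and have ordinary degree $c+1+ak+q$. By the bounds on the orders, only $q\geq0$ occurs in $g$ and $\beta_l$. If $0\leq q\leq c$, then $1+3q<a$, so the non-negativity of the exponents $1+3q+ap_i$ forces $p_i\geq0$ for all $i$. The terms with $q\leq c$ therefore form elements $g'\in B_c^0$ and $\beta'_l\in B^1_{c-1}$.

The form $\alpha-dg'-\sum z_l\beta_l'$ lies in $B^1_c$, so it has only terms of degree at most $\nu_0+c$. It also equals $d(g-g')+\sum z_l(\beta_l-\beta_l')$, which has only terms of larger degree. Hence it is zero, and~\eqref{finite} follows.

Finally, $d$ induces a map $B_c^0/F^2B^0_c\to B_c^1/F^1B_c^1$. Its source has dimension $(c+1)+c^2$ and its target has dimension $(c+1)^2$. The map is not surjective, so~\eqref{finite} fails for some $\alpha\in B^1_c$.
\end{proof}

For this $\alpha$, the connection $d-\alpha$ is $c$-flat by Claim~\ref{Flat}. A non-zero parallel germ $s$ would satisfy $s(0)\neq0$, as one sees on the branches, and then $\alpha=d\log s$ would be exact. This completes the proof of Theorem~\ref{Examples}.

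\section{Riemann-Hilbert correspondence with reduced fibers}
\label{SecRH}

It is now shown that the orders of flatness in Theorem~\ref{Examples} are the last ones for which such examples exist.

\subsection{Strategy outline}

Let $M$ be a subspace of a manifold $U$, with ideal $I$. On a log resolution, $I$ becomes the ideal of a normal crossing divisor $D$. A $k$-flat connection on $M$ pulls back to a flat connection on the non-reduced divisor $kD$. By Section~\ref{SecContr} it becomes trivial there, even near a whole fiber of the resolution.

To return to $M$, one must push holomorphic functions on $kD$ down. The vanishing theorem does this modulo the multiplier ideal of $I^k$. Along a smooth piece of $M$ of codimension $c$, that ideal is $I^{k-c+1}$. So for $k=c$ one recovers the values of the parallel sections on $M$, and for $k=c+1$ also their first derivatives in all directions of $U$. Since the push-down is linear, it can be tensored with any coherent sheaf on the base.

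\subsection{Descent from a contractible cover}

In this subsection $M'$ is a complex space with reduction $M$. It is assumed that $M'$ is holomorphically contractible at every point of $M_\reg$.

\begin{defn}
A \emph{contractible cover} of $M'$ is a proper surjective morphism $\rho\colon Y\to M'$ with connected fibers such that $Y$ is holomorphically contractible at every point.

A section $h$ of $\rho_*\OO_Y$ has a constant value on each fiber, and so it defines a continuous function $h^\flat$ on an open subset of $M$. Let $Z$ be a closed subspace with $M\subseteq Z\subseteq M'$. A \emph{trace to $Z$} is an $\OO_{M'}$-linear map $\tau\colon\rho_*\OO_Y\to\OO_Z$ such that $\tau(1)=1$ and $\tau(h)$ has the same values as $h^\flat$ for all $h$.
\end{defn}

\begin{lem}
\label{AlongFiber}
Let $\rho\colon Y\to M'$ be a contractible cover and $(\FF',\nabla')$ a flat relative connection on $N\times M'$. Fix $(n,p)\in N\times M$ and put $\GG=\FF'|_{N\times\{p\}}$. After shrinking $N$ around $n$ and $M'$ around $p$, there is a horizontal isomorphism
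\[\psi\colon\rho^*(\FF',\nabla')\to(\GG\boxtimes\OO_Y,d)\]
on $N\times Y$ that is the identity on $N\times\{y\}$ for all $y\in\rho^{-1}(p)$.
\end{lem}

\begin{proof}
Let $E=\rho^{-1}(p)$ with its reduced structure. The restriction of $\rho^*(\FF',\nabla')$ to $N\times E$ is canonically $(\GG\boxtimes\OO_E,d)$. For $y\in E$, let $\psi^y$ be the normalized horizontal isomorphism near $(n,y)$ given by Proposition~\ref{ContrLocal}.

On $N\times E$ it restricts to a horizontal automorphism of $\GG\boxtimes\OO_E$ which is the identity on $N\times\{y\}$. By Lemma~\ref{Krull}(ii) for the reduced space $E$, this automorphism is the identity near $(n,y)$. The uniqueness in Proposition~\ref{ContrLocal} now shows that $\psi^y$ and $\psi^{y'}$ have the same germ at $(n,y')$ for all $y'\in E$ close to $y$.

These germs thus form a section of the sheaf of horizontal isomorphisms over the compact set $\{n\}\times E$. Such a section extends to a neighbourhood. Since $\rho$ is proper, this neighbourhood contains $N\times Y$ after shrinking. Shrinking $N$ once more makes $\psi$ the identity on all of $N\times E$.
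\end{proof}

\begin{prop}
\label{Descent}
Suppose that $M'$ has a contractible cover with a trace $\tau$ to $Z$. Let $(\FF',\nabla')$ be a flat relative connection on $N\times M'$ with restriction $(\FF,\nabla)$ to $N\times M$. Fix $(n,p)$ and put $\GG=\FF|_{N\times\{p\}}$. Then near $(n,p)$ there is an isomorphism
\[\phi\colon\FF\to\GG\boxtimes\OO_M\]
that is horizontal over $N\times M_\reg$. It is horizontal everywhere if $\nabla$ is tame, or if $\Omega^1_Z\otimes\OO_M$ is torsion-free.
\end{prop}

\begin{proof}
Take $\psi$ as in Lemma~\ref{AlongFiber}. Using~\eqref{Kunneth}, define $\phi'$ as the composition
\[\FF'\longrightarrow(\id\times\rho)_*\rho^*\FF'\xrightarrow{\ \psi\ }\GG\boxtimes\rho_*\OO_Y\xrightarrow{\ \id\boxtimes\tau\ }\GG\boxtimes\OO_Z,\]
and let $\phi$ be its restriction to $N\times M$.

First it is shown that $\phi$ is an isomorphism near $(n,p)$. Choose $y\in\rho^{-1}(p)$. The maps $h\mapsto\tau(h)(p)$ and $h\mapsto h(y)$ on $\rho_*\OO_Y$ agree. Hence for every section $s$ of $\FF'$ one has
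\[\phi'(s)|_{N\times\{p\}}=\psi(\rho^*s)|_{N\times\{y\}}=s|_{N\times\{p\}}.\]
So $\phi$ is the identity on $N\times\{p\}$, and it is surjective at $(n,p)$ by Nakayama's lemma. As $\GG\boxtimes\OO_M$ is flat over $M$, the sequence
\[0\to\ker\phi\to\FF\to\GG\boxtimes\OO_M\to0\]
stays exact after restriction to $N\times\{p\}$. Thus $\ker\phi$ restricts to zero there, and it vanishes at $(n,p)$ by Nakayama's lemma again.

Next consider the $\OO$-linear map
\[\varepsilon=d\circ\phi'-(\id\otimes\phi')\circ\nabla'\colon\FF'\to\GG\boxtimes\Omega^1_Z,\]
where forms are restricted from $M'$ to $Z$. Let $(n',q)\in N\times M_\reg$. By Proposition~\ref{ContrLocal}, $\FF'$ is generated near $(n',q)$ by parallel sections. For such a section $s$, the section $\psi(\rho^*s)$ of $\GG\boxtimes\OO_Y$ is parallel. By the same proposition it is a section of $\pr^{-1}\GG$. The set $\{n'\}\times\rho^{-1}(q)$ is connected, so near this set $\psi(\rho^*s)=g\boxtimes1$ for a single $g\in\GG_{n'}$. Then
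\[\phi'(s)=g\boxtimes\tau(1)=g\boxtimes1,\]
and $\varepsilon(s)=0$. Hence $\varepsilon$ vanishes over $N\times M_\reg$, and $\phi$ is horizontal there.

If $\nabla$ is tame, consider the sections $\phi^{-1}(g\boxtimes1)$. They are parallel outside $N\times\sing(M)$, hence parallel. Since they generate $\FF$, the map $\phi$ is horizontal.

If $\Omega^1_Z\otimes\OO_M$ is torsion-free, then Lemma~\ref{Krull}(i) shows that the composition of $\varepsilon$ with the map to $\GG\boxtimes(\Omega_Z^1\otimes\OO_M)$ is zero. Composing further with the map to $\GG\boxtimes\Omega^1_M$ shows that $\phi$ is horizontal.
\end{proof}

\subsection{Existence of traces}

Two standard theorems provide the covers and the traces.

\begin{thm}[Log resolution, see~\cite{BM,Wlo}]
\label{Res}
Let $M$ be a nowhere dense reduced subspace of a manifold $U$, with ideal $I$, and let $p\in M$. After shrinking $U$ around $p$, there is a projective modification $\pi\colon\tilde U\to U$ with $\tilde U$ smooth and $I\OO_{\tilde U}=\OO_{\tilde U}(-D)$, where $D$ is a divisor with normal crossing support. Over $U\setminus\sing(M)$, the morphism $\pi$ is the blow-up along $M_\reg$.
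\end{thm}

One obtains $\pi$ by blowing up $I$ and then resolving with centers over $\sing(M)$.

\begin{thm}[Relative Kawamata-Viehweg vanishing, see~\cite{Nak,Fuj}]
\label{KV}
Let $\pi\colon\tilde U\to U$ be a projective modification of complex manifolds and $L$ a $\pi$-nef line bundle on $\tilde U$. Then $R^i\pi_*(\omega_{\tilde U}\otimes L)=0$ for $i>0$.
\end{thm}

\begin{prop}
\label{Traces}
Let $M$ be a reduced subspace of a manifold $U$, with ideal $I$, all of whose components have codimension between $1$ and $c$. Let $M_k$ be defined by $I^k$. Near any point of $M$ the following hold.
\begin{enumerate}[(i)]
\item If $M$ is maximal, then $M$ has a contractible cover with a trace to $M$.
\item The space $M_c$ has a contractible cover with a trace to $M$.
\item The space $M_{c+1}$ has a contractible cover with a trace to a subspace $Z$ for which $\Omega^1_Z\otimes\OO_M$ is locally free.
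\end{enumerate}
\end{prop}

\begin{proof}
Take $\pi$ and $D$ as in Theorem~\ref{Res}. The fibers of $\pi$ are connected because $U$ is smooth. Hence $D_{\mathrm{red}}\to M$ and $kD\to M_k$ are contractible covers.

For (i), let $h$ be a section of $\pi_*\OO_{D_{\mathrm{red}}}$. The function $h^\flat$ is continuous. It is holomorphic on $M_\reg$, over which $D_{\mathrm{red}}$ is a projective bundle. By maximality it is holomorphic, and $\tau(h)=h^\flat$ is a trace.

For (ii) and (iii), let $k\geq c$ and let $K$ be the relative canonical divisor of $\pi$. It is effective and exceptional, so $\pi_*\OO(K)=\OO_U$. Put
\[\JJ_k=\pi_*\OO(K-kD)\subseteq\OO_U.\]
This is the multiplier ideal of $I^k$. The line bundle $\OO(-kD)$ is $\pi$-generated, hence $\pi$-nef, and Theorem~\ref{KV} gives $R^1\pi_*\OO(K-kD)=0$. Pushing forward the sequence
\[0\to\OO(K-kD)\to\OO(K)\to\OO(K)|_{kD}\to0\]
therefore identifies $\pi_*(\OO(K)|_{kD})$ with $\OO_U/\JJ_k$. The inclusion $\OO_{\tilde U}\to\OO(K)$ then induces an $\OO_U$-linear map
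\[\sigma_k\colon\pi_*\OO_{kD}\to\OO_U/\JJ_k\qquad\text{with }\sigma_k(1)=1.\]

Near a regular point of $M$ of codimension $b\leq c$, the map $\pi$ is the blow-up of a submanifold and $K=(b-1)D$. There one has $\pi_*\OO(-jD)=I^j$ and $R^1\pi_*\OO(-jD)=0$ for $j\geq0$. Consequently
\begin{equation}
\label{generic}
\JJ_k=I^{k-b+1}\subseteq I^{k-c+1}\quad\text{and}\quad\pi_*\OO_{kD}=\OO_U/I^k\qquad\text{along }M_\reg.
\end{equation}
Sections of $\JJ_k$ thus vanish on $M_\reg$, and $\JJ_k\subseteq I$ because $I$ is radical. In particular, $\sigma_k(h)$ has well-defined values on $M$. By~\eqref{generic} and linearity they agree with those of $h^\flat$ on $M_\reg$, and by continuity they agree on $M$. For $k=c$, composing $\sigma_c$ with $\OO_U/\JJ_c\to\OO_M$ proves (ii).

For (iii), let $Z$ be defined by the ideal
\[I^{(2)}=\{h\in I: dh\in I\Omega^1_U\}.\]
It is coherent, being the kernel of the linear map $I\to\Omega_U^1\otimes\OO_M$, and it contains $I^2$. Hence $M\subseteq Z\subseteq M_{c+1}$. By~\eqref{generic}, sections of $\JJ_{c+1}$ vanish on $M_\reg$ together with their first partial derivatives. So $\JJ_{c+1}\subseteq I^{(2)}$, and $\sigma_{c+1}$ induces a trace to $Z$. Finally, $dI^{(2)}\subseteq I\Omega^1_U$ gives $\Omega^1_Z\otimes\OO_M=\Omega^1_U\otimes\OO_M$, which is locally free.
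\end{proof}

\subsection{The correspondence}

The main theorems now follow by combining the two preceding subsections.

\begin{thm}
\label{MainRH}
Let $c\geq1$. Let $f\colon X\to N$ be a locally trivial morphism over an arbitrary complex space whose fibers are reduced of embedding codimension at most $c$. For a coherent module with relative connection $(\FF,\nabla)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\nabla$ is tame and $c$-flat.
\item $\nabla$ is $(c+1)$-flat.
\item $V=\ker\nabla$ is a relative local system and $(\FF,\nabla)\cong(V\otimes_{f^{-1}\OO_N}\OO_X,\nabla^V)$.
\end{enumerate}
The functor $\nabla\mapsto\ker\nabla$ is an equivalence from these connections to relative local systems.
\end{thm}

\begin{proof}
By Proposition~\ref{Formal} and Remark~\ref{indep}, (iii) implies (i) and (ii). For the converse and the last statement it suffices, by Proposition~\ref{Formal}, to show that (i) and (ii) each imply local triviality.

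One may assume that $X=N\times M$, with $M\subseteq U$ as in Proposition~\ref{Traces}; a smooth $M$ is embedded as a hypersurface. By Remark~\ref{indep}, the connection locally extends to a flat connection on $N\times M_k$, where $k=c$ in case (i) and $k=c+1$ in case (ii). The space $M_k$ is holomorphically contractible at the points of $M_\reg$. Now apply Proposition~\ref{Descent} with $M'=M_k$. In case (i) use the trace of Proposition~\ref{Traces}(ii) and tameness. In case (ii) use the trace of Proposition~\ref{Traces}(iii).
\end{proof}

\begin{thm}
\label{HypRH}
Let $f\colon X\to N$ be a locally trivial morphism with reduced fibers over an arbitrary complex space. Assume that every point of a fiber has a neighbourhood in that fiber which is maximal or a hypersurface. Then $\nabla\mapsto\ker\nabla$ is an equivalence between coherent $\OO_X$-modules with tame flat relative connection and relative local systems.
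\end{thm}

\begin{proof}
Again only local triviality has to be shown. For hypersurfaces this is Theorem~\ref{MainRH} with $c=1$, since $1$-flat means flat. For maximal $M$, apply Proposition~\ref{Descent} with $M'=Z=M$ and the trace of Proposition~\ref{Traces}(i).
\end{proof}

\begin{rem}
Suppose that tameness is dropped from Theorem~\ref{MainRH}(i) or Theorem~\ref{HypRH}. Proposition~\ref{Descent} and Lemma~\ref{Krull}(ii) still show that the sections which are parallel outside the singular loci of the fibers form a relative local system $V$ with $\FF=V\otimes\OO_X$. The difference $\nabla-\nabla^V$ is then supported on these singular loci. If the fibers are maximal and have torsion-free $\Omega^1$, then this difference vanishes, so tameness is automatic. On the other hand, Theorem~\ref{MainRH} shows that the connection in Theorem~\ref{Examples}(ii) is not tame.
\end{rem}

\section{Newlander-Nirenberg Theorem and \texorpdfstring{$\bar\partial$}{dbar}-operators}
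\label{SecNN}

Let $M$ be a reduced complex space and $\C^\omega_M$ its sheaf of complex-valued real analytic functions. A \emph{pseudo-holomorphic structure} on a coherent $\C_M^\omega$-module $\FF$ is an $\OO_M$-linear map $\bar\partial_\FF\colon\FF\to\Omega^{0,1}M\otimes\FF$ satisfying the Leibniz rule for $\bar\partial$. It is \emph{integrable} if its curvature vanishes.

The following translation into relative connections is due to Kurbach~\cite[\S\S 3, 5 and 10]{Kur}. Let $\iota\colon M\to M\times\bar M$ be the diagonal, where $\bar M$ is the conjugate space. Then $\C^\omega_M=\iota^{-1}\OO_{M\times\bar M}$, and $\bar\partial$ is the restriction of the differential relative to the first projection. Every integrable pseudo-holomorphic structure is of the form $\iota^{-1}\nabla$, for a flat relative connection $\nabla$ on a coherent sheaf near the diagonal.

\begin{defn}
An integrable pseudo-holomorphic structure is \emph{tame} if $\nabla$ can locally be chosen tame. It is \emph{$k$-integrable} if $\nabla$ can locally be chosen $k$-flat. When both are required, they refer to the same $\nabla$.
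\end{defn}

\begin{thm}
\label{NN}
Let $M$ be a reduced complex space and $c\geq1$. The functor $\GG\mapsto(\GG\otimes_{\OO_M}\C_M^\omega,\id\otimes\bar\partial)$ is an equivalence from coherent $\OO_M$-modules to coherent $\C^\omega_M$-modules with a pseudo-holomorphic structure that is
\begin{enumerate}[(i)]
\item tame and integrable, if $M$ is locally maximal or a hypersurface;
\item tame and $c$-integrable, if $M$ has embedding codimension at most $c$;
\item $(c+1)$-integrable, if $M$ has embedding codimension at most $c$.
\end{enumerate}
The inverse functor is $\bar\partial_\FF\mapsto\ker\bar\partial_\FF$. The order cannot be lowered in (ii) for any $c\geq2$, or in (iii) for any $c\geq1$.
\end{thm}

\begin{proof}
The operator $\id\otimes\bar\partial$ is the restriction of $(\GG\boxtimes\OO_{\bar M},d)$. This connection is tame and $k$-flat for all $k$, and its kernel is $\pr^{-1}\GG$. Since $\iota^{-1}$ is exact, $\ker(\id\otimes\bar\partial)=\GG$. In particular, the functor is fully faithful.

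Conversely, $\bar M$ satisfies the same hypotheses as $M$. In each of the three cases, Theorem~\ref{HypRH} or Theorem~\ref{MainRH} shows that $\nabla$ is trivial near every point of the diagonal. Applying $\iota^{-1}$ shows that $\ker\bar\partial_\FF$ is coherent and that $\ker\bar\partial_\FF\otimes_{\OO_M}\C^\omega_M\to\FF$ is an isomorphism.

For optimality, take $C$ and $\alpha$ from Theorem~\ref{Examples} and consider $\bar\partial-\bar\alpha$ on $\C^\omega_C$. It is the restriction of $\nabla=d-\bar\alpha$ on $C\times\bar C$, which is $(c-1)$-flat in case (i) of that theorem and $c$-flat in case (ii). If it came from a coherent sheaf, there would be a parallel unit near $(0,0)$. Its restriction to $\{0\}\times\bar C$ would contradict Theorem~\ref{Examples}.

It remains to see that $\nabla$ is tame in case (i). Let $s$ be parallel outside an analytic set that is nowhere dense in each fiber. Over $C\times\bar C_\reg$ one has $\nabla s=0$ by Lemma~\ref{Krull}(i). Near a point $(q,0)$, Claim~\ref{Tame} shows that $s$ vanishes on every fiber of a product neighbourhood. Hence $s=0$ there, because $C\times\bar C$ is reduced.
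\end{proof}

\section{Conclusion and further questions}
\label{SecConc}

Kurbach's conjecture holds for all fibers of embedding codimension at most $c$ precisely when $c\leq1$. In higher embedding codimension, Theorem~\ref{MainRH} takes its place, and Theorem~\ref{Examples} shows that its orders are the best possible. No assumption on the base or on the coherent sheaves is needed.

Neither of the two remaining hypotheses on $f$ can simply be dropped. The polynomial $g=x^5+y^5+x^3y^3$ does not lie in its Jacobian ideal at $0$. On the non-reduced point defined by that ideal, $g$ is a non-constant function with $dg=0$, so the constant sheaf is not the kernel of its own connection.

For local triviality, consider $f\colon\C^2\to\C$, $(x,y)\mapsto t=xy$, which is flat with reduced fibers. On the submersion $\C\times\C^2\to\C$, the polynomial form
\[\alpha=\big((xy-t)^{k+1}-(-t)^{k+1}\big)\frac{dy}{y}\]
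has relative differential $(k+1)(xy-t)^k\,dx\wedge dy$. So $d-\alpha$ is a $k$-flat $f$-relative connection. For small $t\neq0$ it has monodromy $\exp(\pm2\pi it^{k+1})\neq1$ along the loop $|x|=|y|$ in the fiber over $t$. Hence it does not come from a relative local system near the origin, however large $k$ is.

The following questions are left open here.
\begin{enumerate}[(1)]
\item The orders $c$ and $c+1$ are optimal among all spaces of embedding codimension $c$. Which invariant computes the smallest sufficient order for a given singularity?
\item Is every flat connection on a normal complex space tame?
\item What are the optimal orders in the corresponding Poincar\'e lemma for closed forms of higher degree?
\end{enumerate}

\end{document}
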